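\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\sX}{\mathsf X}
\newcommand{\sd}{\mathsf d}
\newcommand{\Wa}{\mathsf{Wa}_1}
\newcommand{\cL}{\mathsf c_{L_1}}
\newcommand{\dia}[2]{\mathsf D_{#1}^{\oslash #2}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A telescoping proof]{$L_1$-distortion of Wasserstein metrics over diamond graphs: a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Gartland, and Schlumprecht showed that the 1-Wasserstein metric over the $n$-th diamond graph has $L_1$-distortion $\Omega(\sqrt n)$, and Gartland and Ostrovskii raised this to the optimal order $n$. We give a short, self-contained proof that the distortion is at least $(n+1)/14$, whatever the number and the length of the branches. The required Sobolev inequality is obtained by applying $\|\cdot\|_2\le\|\cdot\|_1$ at each level of the graph and summing. No isoperimetric or spectral information is used.
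\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For probability measures $\mu,\nu$ on a finite metric space $(\sX,\sd)$, put
\[
\sd_{\mathsf W_1}(\mu,\nu)=\min_\pi\sum_{u,v\in\sX}\sd(u,v)\,\pi(u,v),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The resulting metric space is the \emph{1-Wasserstein space} $\Wa(\sX)$. Its \emph{$L_1$-distortion} $\cL(\Wa(\sX))$ is the infimum of those $D$ for which some map $F\colon\Wa(\sX)\to L_1=L_1[0,1]$ satisfies
\begin{equation}\label{eq:bilip}
\sd_{\mathsf W_1}(\mu,\nu)\le\|F(\mu)-F(\nu)\|_1\le D\,\sd_{\mathsf W_1}(\mu,\nu)\qquad\text{for all }\mu,\nu.
\end{equation}
This quantity is always $O(\log|\sX|)$ \cite{Cha02,FRT04}. It can be large even when $\sX$ itself embeds well into $L_1$, as Khot and Naor \cite{KN06} showed for Hamming cubes and Naor and Schechtman \cite{NS07} for planar grids. Answering \cite[Problem 6.6]{DKO20}, Baudier, Gartland, and Schlumprecht added the diamond graphs (Definition~\ref{def:diamond}) to this list. Their main result \cite[Theorem A]{BGS23} is that, for every fixed $k\ge2$,
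\begin{equation}\label{eq:BGS}
\cL(\Wa(\dia{k,k}{n}))=\Omega_k\Big(\sqrt{\log|\dia{k,k}{n}|}\Big).
\end{equation}
Gartland and Ostrovskii \cite[Theorems 1.1 and 1.2]{GO26} later removed the square root, for planar grids and for a large class of $\oslash$-powers that includes the diamonds. The purpose of this note is to give a simpler proof of \eqref{eq:BGS}, in the following sharp form.

\begin{theoalpha}\label{thm:main}
For all integers $k,m\ge2$ and $n\ge1$,
\[
\cL(\Wa(\dia{k,m}{n}))\ge\frac12\Big(1-\frac1k\Big)\Big(1-\frac1{\sqrt m}\Big)(n+1)\ge\frac{n+1}{14}.
\]
\end{theoalpha}

The graph $\dia{k,m}{n}$ is connected and has $(km)^n$ edges, so it has at most $(km)^n+1$ vertices. Hence the case $m=k$ of Theorem~\ref{thm:main} implies \eqref{eq:BGS}, even without the square root.

We derive Theorem~\ref{thm:main} from one inequality for real-valued functions. To state it, we fix $k,m,n$ and name the levels of the graph.

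\begin{defi}[Diamond graphs]\label{def:diamond}
Let $G_0$ be a single directed edge. To obtain $G_{j+1}$ from $G_j$, replace every edge $e=(e^-,e^+)$ by $m$ directed paths from $e^-$ to $e^+$, each having $k$ edges and its own $k-1$ new vertices. We call these paths the \emph{branches} of $e$. Then $\dia{k,m}{n}$ is the graph $G_n$ with its shortest path metric, every edge having length $1$.
\end{defi}

Write $V_j$ and $E_j$ for the vertex and edge sets of $G_j$, so that $V_0\subset\dots\subset V_n$. For $f\colon V_n\to\bR$ and $0\le j\le n$, the \emph{gradient at level $j$} is the vector
\[
\nabla_jf=\big(f(e^+)-f(e^-)\big)_{e\in E_j}.
\]
Norms $\|\cdot\|_p$ of finite vectors are taken with respect to counting measure.

\begin{theoalpha}[Sobolev inequality on diamond graphs]\label{thm:sobolev}
For every $f\colon V_n\to\bR$,
\[
\Big(1-\frac1{\sqrt m}\Big)\sum_{j=0}^n\frac{\|\nabla_jf\|_2}{m^j}\le\frac{\|\nabla_nf\|_1}{m^n}.
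\]
\end{theoalpha}

As in \cite{NS07,BGS23,GO26}, we work with linear embeddings. The \emph{Lipschitz-free space} $\LF(\sX)$ consists of the signed measures $x$ on $\sX$ of total mass zero, with the norm
\[
\|x\|=\max\Big\{\sum_{v\in\sX}f(v)x(v):\Lip(f)\le1\Big\}.
\]
Kantorovich duality \cite[Particular Case 5.16]{Vil09} states that $\sd_{\mathsf W_1}(\mu,\nu)=\|\mu-\nu\|$. The next lemma is essentially \cite[Lemma 3.1]{NS07}; a short proof is included in the appendix.

\begin{lemm}[Reduction to linear maps]\label{lem:linear}
Let $\sX$ be a finite metric space with at least two points, and let $D>\cL(\Wa(\sX))$. There are a probability space $\Omega$ and a linear map $T\colon\LF(\sX)\to L_1(\Omega)$ such that $\|x\|\le\|Tx\|_1\le D\|x\|$ for all $x$.
\end{lemm}

The proof of \eqref{eq:BGS} in \cite{BGS23} computes the isoperimetric and Lipschitz-spectral dimensions of $\oslash$-powers, and inserts them into Kislyakov's argument \cite{Kis75} with 1-summing operators. The work closest to ours is \cite{GO26}, and the overall plan comes from \cite[\S2.1]{GO26}: bound a sum of $\ell_2$-norms, one for each scale, by the $\ell_1$-norm of the gradient, and apply this to the coordinates of $T$. In that paper the diamonds are treated within a general theory of edge replacement (\S4). The tool introduced there for proving such inequalities is a reduction, through the extreme points of the Sobolev ball, to indicators of connected sets with connected complement (\S2.2).

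Our contribution is the observation that, with the full gradient at each level on the left-hand side, the inequality telescopes. It can then be proved for all functions at once, with no coarea formula and no analysis of sets. Moreover, no test measures or orthogonal systems need to be constructed, since random signs on the edges suffice. The price is generality: unlike \cite{GO26}, we do not cover grids or Laakso graphs.

Some related ideas have appeared elsewhere. One-step inequalities are summed over the levels of a diamond in \cite{NR03,LN04}. The growth of the $L_p$-norm of a martingale is controlled through the increments of its $L_1$-norm in \cite{ASW21}. Randomly signed test measures are used for grids in \cite{GORY26}.

Theorem~\ref{thm:sobolev} is proved in Section~\ref{sec:sobolev} and Theorem~\ref{thm:main} in Section~\ref{sec:distortion}. Section~\ref{sec:criterion} is not needed for either; it gives a direct proof of the general criterion from which \eqref{eq:BGS} was originally deduced.

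\section{A Sobolev inequality on diamond graphs}\label{sec:sobolev}

Repeating a vector $m$ times multiplies its $\ell_1$-norm by $m$, but its $\ell_2$-norm only by $\sqrt m$. The proof collects this difference at every level.

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Put $a_j=m^{-j}\|\nabla_jf\|_1$ and $b_j=m^{-j}\|\nabla_jf\|_2$, and fix $j<n$. For each branch $P$ of each edge $e\in E_j$, let
\[
g(P)=\sum_{e'\in P}|\nabla_{j+1}f(e')|\qquad\text{and}\qquad h(P)=|\nabla_jf(e)|.
\]
The triangle inequality gives $g\ge h\ge0$, and therefore
\begin{equation}\label{eq:key}
\|g\|_2-\|h\|_2\le\|g-h\|_2\le\|g-h\|_1=\|g\|_1-\|h\|_1.
\end{equation}
The branches partition $E_{j+1}$, and each edge of $E_j$ has $m$ of them, so
\begin{align*}
\|g\|_1&=\|\nabla_{j+1}f\|_1,&\|h\|_1&=m\,\|\nabla_jf\|_1,\\
\|g\|_2&\ge\|\nabla_{j+1}f\|_2,&\|h\|_2&=\sqrt m\,\|\nabla_jf\|_2.
\end{align*}
After division by $m^{j+1}$, inequality \eqref{eq:key} yields
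\[
b_{j+1}-m^{-1/2}\,b_j\le a_{j+1}-a_j.
\]
Sum over $0\le j<n$ and add the equality $b_0=a_0$, which holds because $G_0$ has one edge. The result is $\sum_{j=0}^nb_j-m^{-1/2}\sum_{j=0}^{n-1}b_j\le a_n$, and the theorem follows.
\end{proof}

\section{From the Sobolev inequality to distortion}\label{sec:distortion}

For $0\le j\le n$, let $(\varepsilon_e)_{e\in E_j}$ be independent uniform signs, and set
\[
x_j=\sum_{e\in E_j}\varepsilon_e\,(\delta_{e^+}-\delta_{e^-})\in\LF(\dia{k,m}{n}).
\]

\begin{lemm}\label{lem:signs}
For $0\le j\le n$, we have $\bE\|x_j\|\ge\frac12\big(1-\frac1k\big)k^nm^j$.
\end{lemm}

\begin{proof}
A simple path in $G_{i+1}$ between vertices of $V_i$ is a concatenation of whole branches, so passing from $G_i$ to $G_{i+1}$ multiplies distances in $V_i$ by $k$. Thus distinct points of $V_j$ are at distance at least $k^{n-j}$ in $G_n$. If $x_j\ne0$, the distance to the set $\{x_j<0\}$ is a 1-Lipschitz function that vanishes on this set and is at least $k^{n-j}$ on $\{x_j>0\}$. Since $x_j$ has total mass zero, in all cases
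\[
\|x_j\|\ge\tfrac12k^{n-j}\sum_{v\in V_j}|x_j(v)|.
\]
For $v\in V_j$, the number $x_j(v)$ is a nonempty sum of independent uniform signs. Conditioning on all but one of them gives $\bE|x_j(v)|\ge1$. Finally, $|V_j|\ge(1-\frac1k)(km)^j$: this is clear for $j=0$, and for $j\ge1$ the right-hand side is the number of new vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D>\cL(\Wa(\dia{k,m}{n}))$ and take $T$ from Lemma~\ref{lem:linear}. Fix a vertex $o$, and for $\omega\in\Omega$ define $f_\omega(v)=T(\delta_v-\delta_o)(\omega)$. By linearity, for each $x$,
\begin{equation}\label{eq:coordinates}
Tx(\omega)=\sum_vf_\omega(v)\,x(v)\qquad\text{for almost every }\omega.
\end{equation}
The lower bound on $T$ and the Cauchy--Schwarz inequality give
\[
\bE\|x_j\|\le\bE\|Tx_j\|_1=\int_\Omega\bE\Big|\sum_{e\in E_j}\varepsilon_e\nabla_jf_\omega(e)\Big|\,d\omega\le\int_\Omega\|\nabla_jf_\omega\|_2\,d\omega,
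\]
while the upper bound on $T$ gives
\[
\int_\Omega\|\nabla_nf_\omega\|_1\,d\omega=\sum_{e\in E_n}\|T(\delta_{e^+}-\delta_{e^-})\|_1\le D(km)^n.
\]
Apply Theorem~\ref{thm:sobolev} to $f_\omega$ and integrate over $\Omega$. By these two estimates and Lemma~\ref{lem:signs},
\[
\Big(1-\frac1{\sqrt m}\Big)(n+1)\cdot\frac12\Big(1-\frac1k\Big)k^n\le Dk^n.
\]
This proves the first inequality of the theorem. The second holds because the constant is smallest at $k=m=2$, where it equals $\frac14(1-2^{-1/2})>\frac1{14}$.
\end{proof}

\section{The dimensionality criterion revisited}\label{sec:criterion}

The next proposition is \cite[Theorem B]{BGS23}, with the constant improved by a factor of $2$. The argument is still that of Kislyakov, but it is arranged as in \cite[\S2.1]{GO26}, which makes 1-summing operators unnecessary.

Let $G=(V,E)$ be a finite connected graph with a geodesic metric $\sd$, and let $\mu$ and $\nu$ be probability measures on $V$ and $E$. Write $\sd(e)=\sd(e^-,e^+)$. For $A\subset V$, let $\Per(A)$ be the sum of $\nu(e)/\sd(e)$ over the edges with exactly one endpoint in $A$.

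\begin{prop}\label{prop:criterion}
Let $\delta\ge2$, $\beta\ge1$, and $C_{iso},C_1,C_\infty,C_\gamma>0$. Suppose that
\begin{enumerate}
\item[(i)] $\min\{\mu(A),\mu(A^c)\}^{1-1/\delta}\le C_{iso}\Per(A)$ for all $A\subset V$;
\item[(ii)] there are mean-zero orthogonal functions $\phi_i\in L_2(\mu)$ with $\|\phi_i\|_{L_1(\mu)}\ge C_1^{-1}$ and $\|\phi_i\|_{L_\infty(\mu)}\le C_\infty$, such that $\gamma(s):=|\{i:\Lip(\phi_i)\le s\}|\ge s^\delta/C_\gamma$ for $1\le s\le\beta$.
\end{enumerate}
Then
\[
\cL(\Wa(G))\ge\frac1{C_{iso}C_1^2C_\infty}\Big(\frac{\delta\ln\beta}{C_\gamma}\Big)^{1/\delta}.
\]
\end{prop}

\begin{proof}
The seminorm $N(f)=(\sum_i|\int f\phi_i\,d\mu|^\delta)^{1/\delta}$ vanishes on constants. For $A\subset V$ we have $|\int_A\phi_i\,d\mu|\le C_\infty\mu(A)$, and $\sum_i|\int_A\phi_i\,d\mu|^2\le C_\infty^2\mu(A)$ by Bessel's inequality. Hence $N(\1_A)\le C_\infty\mu(A)^{1-1/\delta}$. Since $N(\1_A)=N(\1_{A^c})$, hypothesis (i) gives $N(\1_A)\le C_\infty C_{iso}\Per(A)$. Writing $f-\min f=\int_{\min f}^{\max f}\1_{\{f>t\}}\,dt$, we obtain
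\[
N(f)\le C_\infty C_{iso}\sum_{e\in E}\nu(e)\frac{|f(e^+)-f(e^-)|}{\sd(e)}.
\]
Take $D$ and $T$ as in Lemma~\ref{lem:linear}, and $f_\omega$ as in \eqref{eq:coordinates}. The measures $y_i=\phi_i\mu$ belong to $\LF(G)$, and Minkowski's inequality gives
\[
\Big(\sum_i\|y_i\|^\delta\Big)^{1/\delta}\le\Big(\sum_i\|Ty_i\|_1^\delta\Big)^{1/\delta}\le\int_\Omega N(f_\omega)\,d\omega\le C_\infty C_{iso}D.
\]
Testing $y_i$ against the nonconstant function $\phi_i$ shows that $\|y_i\|\ge C_1^{-2}/\Lip(\phi_i)$. The proposition follows, because
\[
\sum_i\Lip(\phi_i)^{-\delta}=\delta\int_0^\infty\gamma(s)s^{-\delta-1}\,ds\ge\frac{\delta\ln\beta}{C_\gamma}.\qedhere
\]
\end{proof}

\begin{rema}
The mean-zero condition is not stated in the arXiv version of \cite{BGS23}, but it is used in the proof there and holds in the application. It cannot simply be dropped. On a single edge of small length $\eta$, the constant function $1$ would meet the other hypotheses with $\delta=\beta=2$, $C_1=C_\infty=1$, $C_\gamma=4$, and $C_{iso}=\eta$, whereas the distortion is $1$.
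\end{rema}

\appendix
\section{Reduction to linear maps}

We smooth the embedding and use its derivatives at all points of a ball simultaneously. This device comes from \cite{JMS09,GNS12}.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Choose $D_0<D$ and a map $F$ satisfying \eqref{eq:bilip} with constant $D_0$. Let $B$ be the closed unit ball of $\LF(\sX)$, let $q=\dim\LF(\sX)$, and let $\lambda$ be Lebesgue measure normalized by $\lambda(B)=1$. Fix $t\in(0,1)$ so small that
\[
c:=(1-t)^q(1-2D_0t)\ge D_0/D.
\]
If $\mu_0$ is the uniform probability measure on $\sX$ and $r>0$ is small, then $\mu_0+rz$ is a probability measure for every $z\in2B$. The map $\Phi(z)=r^{-1}F(\mu_0+rz)$ satisfies
\[
\|z-z'\|\le\|\Phi(z)-\Phi(z')\|_1\le D_0\|z-z'\|\qquad(z,z'\in2B).
\]
Let $\Psi=\Phi*\rho$, where $\rho$ is a smooth probability density supported in $t^2B$. On a neighborhood of $B$, the $L_1$-valued map $\Psi$ is continuously differentiable, $D_0$-Lipschitz, and within $D_0t^2$ of $\Phi$. Define a linear map
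\[
S\colon\LF(\sX)\to L_1(B,\lambda;L_1)=L_1(B\times[0,1]),\qquad(Sx)(z)=\Psi'(z)x.
\]
Then $\|S\|\le D_0$. If $\|x\|=1$ and $z\in(1-t)B$, then
\[
t-2D_0t^2\le\|\Psi(z+tx)-\Psi(z)\|_1\le\int_0^t\|\Psi'(z+sx)x\|_1\,ds.
\]
Integrate over $z\in(1-t)B$, a set of measure $(1-t)^q$. Since $(1-t)B+sx\subset B$ for $0\le s\le t$, we get $ct\le t\|Sx\|_1$. Hence $T=S/c$ has the required properties.
\end{proof}

\end{document}
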